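# A short proof of the RIVET query theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The query theorem of Lesnick and Wright recovers the barcode of a finitely presented two-parameter persistence module, along any line of non-negative slope, from a template stored in a cell of a line arrangement. We derive the full theorem from one inequality between two points. The proof covers horizontal and vertical lines and includes the well-definedness of the templates. It also shows more: each template decomposes the module on a two-dimensional region containing every line assigned to its cell. As a by-product we obtain the accompanying complexity bounds without vineyard updates.

## 1. Previous work and what is new

The query theorem [1, Theorem 4.1] is the main mathematical result behind the software RIVET. Its original proof has two stages.

* The geometric stage proves that the push maps are continuous on the space of lines. It then characterizes "critical lines" by perturbation and uses the connectedness of cells [1, §3.2].
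* The algebraic stage develops continuous extensions of discrete modules along grids. It then constructs an isomorphism separately on three ranges of indices [1, §§2.5, 4.2].

Horizontal and vertical lines are left to the reader there.

Lesnick and Wright have since given an updated exposition [2], which simplifies their construction algorithm by starting from a minimal presentation. My detailed comparison is with [1]; my account of [2] rests on its introduction.

Related arguments are known for lines of positive slope. Kerber, Lesnick and Oudot [3] obtain templates on the faces of a finer arrangement by pushing a presentation onto a line. Bapat, Brooks, Hacker, Landi and Mahler [4] relate the diagrams along equivalent lines, in any number of parameters. Gülen and McCleary [5] treat restriction to a line as a Galois connection, which is the principle behind (3) below.

**What is new.** We do not track the order of pushes as a line moves. We fix one line and test a single point of the plane against two half-open quadrants. This has three consequences.

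1. One inequality (Lemma 2) handles well-definedness, generic lines, lines on cell boundaries, horizontal lines and vertical lines. We need no continuity of pushes, critical lines, grids or extension functors. No isomorphism of modules has to be constructed, because the two modules being compared are equal.
2. The argument proves a stronger statement (Theorem 3): a single direct sum decomposition on a region of the plane. The query theorem is its restriction to a line.
3. The same lemma gives a short proof of the complexity bounds of [1, 2]. For a minimal presentation as input, the term $m^3\kappa$ improves to $m^\omega\kappa$. This is in §4, which the main proof does not use.

All definitions in §2 are from [1], as is the observation that two pushes change order at the join of the two points. The proof in §3 uses only the existence and uniqueness of one-parameter barcodes [6], which are needed to state the theorem.

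## 2. The theorem

Fix a field $K$. Give $\mathbb R^2$ the product order, and write $t=(t_x,t_y)$. Let $\vee$ denote the coordinatewise maximum. Adjoin a symbol $\infty$ greater than every point.

For an order-convex subset $I$ of a poset, let $K[I]$ be the module that is $K$ on $I$ and $0$ elsewhere, with identity maps inside $I$. If a module over a totally ordered set is isomorphic to $\bigoplus_j K[I_j]$, its *barcode* $\mathcal B$ is the multiset of the non-empty $I_j$.

**The module.** Let $M$ be a finitely presented $\mathbb R^2$-indexed persistence module. Let $S$ be the set of grades of the generators and relations in a minimal presentation. This is the union of the supports of the Betti numbers $\xi_0$ and $\xi_1$. Put
$$S_t=\{s\in S: s\le t\}.$$
Regard the generators as a basis of a vector space and the relations as vectors in it, as in [3]. Replacing $M$ by an isomorphic module, we have
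$$M_t=\frac{\operatorname{span}(\text{generators with grade in }S_t)}{\operatorname{span}(\text{relations with grade in }S_t)},\tag{1}$$
with maps induced by inclusion. So $M_t$ depends only on $S_t$, and the map $M_t\to M_{t'}$ depends only on $S_t$ and $S_{t'}$.

**Anchors and cells.** An *anchor* is the join of two distinct points of $S$ that are incomparable or share a coordinate. Equivalently, the anchors are the points
$$(u_x,v_y)\quad\text{with } u\ne v\text{ in }S,\quad u_x\ge v_x,\quad u_y\le v_y.\tag{2}$$
The *dual* of a line $y=\sigma x+\tau$ is the point $(\sigma,-\tau)$. The dual of an anchor $\alpha$ is the line $\alpha^*$ given by $y=\alpha_x x-\alpha_y$. The lines $\alpha^*$ cut $(0,\infty)\times\mathbb R$ into open *cells*. A line *belongs to* a cell if its dual lies in that cell.

An anchor $\alpha$ lies above a line exactly when the dual of the line lies above $\alpha^*$, since both statements say $\alpha_y>\sigma\alpha_x+\tau$. So, given a cell $e$, every anchor is of one of two kinds:

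* *upper*: $e$ is above $\alpha^*$, and $\alpha$ is strictly above all lines belonging to $e$;
* *lower*: $e$ is below $\alpha^*$, and $\alpha$ is strictly below all lines belonging to $e$.

**Pushes.** Let $L$ be a line with slope in $[0,\infty]$. For $a\in\mathbb R^2\cup\{\infty\}$, let $\operatorname{push}_L(a)$ be the least $t\in L$ with $a\le t$, or $\infty$ if there is none. Thus
$$a\le t\iff \operatorname{push}_L(a)\le t\qquad(t\in L).\tag{3}$$

**Templates.** Choose a line $\ell$ belonging to $e$. Group the points of $S$ into blocks $B_1,\dots,B_r$ according to their pushes $q_1<\dots<q_r$ on $\ell$. Put
$$U_i=B_1\cup\dots\cup B_i,\qquad p_i=\bigvee U_i\qquad(1\le i\le r),$$
and put $U_0=\emptyset$ and $p_{r+1}=\infty$. Let $N$ be the module
$$0\to M_{p_1}\to\dots\to M_{p_r},$$
indexed by $\{0,\dots,r\}$. The *template* $\mathcal T^e$ is the multiset with one pair $(p_i,p_j)$ for each bar $[i,j)=\{i,\dots,j-1\}$ of $N$. Here $1\le i<j\le r+1$.

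**Selecting a cell.** For a line $L$ with slope in $[0,\infty]$, select $e$ as in [1, §4.1].

* If the slope is positive and finite, take any cell whose closure contains the dual of $L$.
* If $L$ is horizontal, take the lowest such cell.
* If $L$ is the line $x=c$, consider the lines $\alpha^*$ of slope at most $c$. Take the one with greatest slope, breaking ties by greatest intercept, and select the cell directly above its unbounded edge. If there is no such line, select the bottom cell.

**Theorem 1 (Lesnick–Wright).** *The template $\mathcal T^e$ does not depend on $\ell$. For every line $L$ with slope in $[0,\infty]$ and every cell $e$ selected for $L$,*
$$\mathcal B(M|_L)=\big\{[\operatorname{push}_L(a),\operatorname{push}_L(b)) : (a,b)\in\mathcal T^e,\ \operatorname{push}_L(a)<\operatorname{push}_L(b)\big\}$$
*as multisets. If $L$ belongs to $e$, the inequality holds for every pair in $\mathcal T^e$.*

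## 3. The proof

Fix $e$ and $\ell$. Say that $\alpha$ is

* *southeast* of $t$ if $\alpha_x>t_x$ and $\alpha_y\le t_y$;
* *northwest* of $t$ if $\alpha_x\le t_x$ and $\alpha_y>t_y$.

The *corridor* $C_e$ is the set of $t\in\mathbb R^2$ such that every anchor southeast of $t$ is lower and every anchor northwest of $t$ is upper.

**Lemma 2.** *If $t\in C_e$, then $S_t=U_{k(t)}$ for some $k(t)\in\{0,\dots,r\}$.*

*Proof.* The line $\ell$ is the graph of a strictly increasing function $f$, and $\operatorname{push}_\ell(s)$ has height
$$h(s)=\max(f(s_x),s_y).$$
We must show that $h(s)<h(u)$ whenever $s\in S_t$ and $u\in S\setminus S_t$. This is clear if $s_x<u_x$ and $s_y<u_y$. Otherwise, since $s\le t$ and $u\not\le t$, one of two cases holds.

* $s_x\le t_x<u_x$ and $u_y\le s_y\le t_y$. By (2), $(u_x,s_y)$ is an anchor. It is southeast of $t$, hence lower, so $s_y<f(u_x)$. Therefore $h(s)<f(u_x)\le h(u)$.
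* $s_y\le t_y<u_y$ and $u_x\le s_x\le t_x$. By (2), $(s_x,u_y)$ is an anchor. It is northwest of $t$, hence upper, so $f(s_x)<u_y$. Therefore $h(s)<u_y\le h(u)$. ∎

**Theorem 3.** *As modules over the poset $C_e$,*
$$M|_{C_e}\cong\bigoplus_{(a,b)\in\mathcal T^e}K\big[\{t\in C_e: a\le t,\ b\not\le t\}\big].$$

*Proof.* By (3), $S_{q_i}=U_i$. Hence $p_i\le q_i$, and $U_i\subseteq S_{p_i}\subseteq S_{q_i}=U_i$. So $S_{p_i}=U_i$.

The map $k$ of Lemma 2 is monotone, and (1) now gives the equality $M|_{C_e}=N\circ k$. Decompose $N$ into intervals and compose with $k$. A summand $K[[i,j)]$ becomes $K[\{t: i\le k(t)<j\}]$. Finally, for $1\le i\le r$,
$$i\le k(t)\iff U_i\subseteq S_t\iff p_i\le t,$$
and for $i=r+1$ the two outer statements are both false. So $i\le k(t)<j$ means $p_i\le t$ and $p_j\not\le t$. ∎

*Proof of Theorem 1.* First, a line $L$ lies in $C_e$ whenever $e$ is selected for it. This is read off from the three selection rules. Let $t\in L$.

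* Suppose $L$ has positive finite slope. An anchor southeast of $t$ is strictly below $L$. It is therefore below all nearby lines, some of which belong to $e$, so it is lower. Likewise an anchor northwest of $t$ is upper.
* Suppose $L$ is horizontal, with dual $(0,-t_y)$. The lowest cell at this point lies below exactly those $\alpha^*$ whose intercept is at least $-t_y$. So $\alpha$ is lower exactly when $\alpha_y\le t_y$.
* Suppose $L$ is vertical. Far to the right, the lines $\alpha^*$ are ordered by slope and then by intercept. Thus $e$ lies above exactly those of slope at most $t_x$. So $\alpha$ is upper exactly when $\alpha_x\le t_x$.

In each case $t\in C_e$.

Now restrict Theorem 3 to $L$. By (3),
$$\{t\in L: a\le t,\ b\not\le t\}=[\operatorname{push}_L(a),\operatorname{push}_L(b)).$$
Discarding the empty intervals gives the barcode formula.

Let $\ell'$ be another line belonging to $e$. Since $\ell'\subseteq C_e$, Lemma 2 shows that each of its sets $U'_i=S_{q'_i}$ is one of the $U_j$. By symmetry the two chains of sets coincide, and so do the two templates.

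Finally, if $L$ belongs to $e$, take $\ell=L$. The interval coming from $(p_i,p_j)$ then contains $q_i$, so it is non-empty. ∎

This completes the proof of the query theorem.

**Remarks.** The summands in Theorem 3 are restrictions of the *hook modules* of [7]. The theorem also gives the barcode along every monotone curve in $C_e$, straight or not. Minimality of the presentation was never used.

**Example.** Take two generators, at $(1,0)$ and $(0,1)$, identified by a relation at $(1,1)$. The only anchor is $(1,1)$. For the cell in which it is upper,
$$\mathcal T^e=\{((1,0),\infty)\},\qquad C_e=\mathbb R^2\setminus\{t: t_x<1,\ t_y\ge1\}.$$
The corridor contains the line $x=1$, where this template gives the right barcode. It does not contain the line $y=1$, where this template would give the wrong one. This is why the quadrants are half-open.

## 4. The complexity bounds

Suppose $M\neq0$ is given by a minimal presentation with $m$ generators and relations in total. Let $X$ and $Y$ be the sets of $x$- and $y$-coordinates of points of $S$. Put $G=X\times Y$ and $\kappa=|G|\le m^2$. As in [2], real and field operations have unit cost. The *augmented arrangement* consists of the arrangement, its templates and a point location structure.

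We use two standard algorithmic facts.

* An arrangement of $n$ lines has size $O(n^2)$. It can be built, with a structure for point location in time $O(\log n)$, in time $O(n^2\log n)$ and space $O(n^2)$ [8].
* Gaussian elimination finds the barcode of a one-parameter presentation of size $m$ in time $O(m^3)$ and space $O(m^2)$. Time $O(m^\omega)$ suffices, where $\omega>2$ is any achievable exponent for matrix multiplication [9; see 3, §2].

**Theorem 4.**

1. *The augmented arrangement has size $O(m\kappa^2)$.*
2. *A query for $L$ takes time $O(\log\kappa+|\mathcal B(M|_{L'})|)$. Here $L'=L$ if $L$ belongs to a cell, and otherwise $L'$ is a suitable, arbitrarily small perturbation of $L$.*
3. *The augmented arrangement can be built in time $O(m^3\kappa+m\kappa^2)$ and space $O(m^2+m\kappa^2)$. With fast matrix multiplication, time $O(m^\omega\kappa+m\kappa^2)$ suffices.*

Apart from the last sentence, these are the bounds of [1, Theorems 1.3 and 1.4] in the form given in [2]. Their term $\kappa^2\log\kappa$ is absorbed because $\log\kappa=O(m)$. Those papers update a matrix decomposition along a walk through the cells. We use a different algorithm, which reads the templates from a table of ranks.

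*Proof of 1 and 2.* The anchors lie in $G$, so the arrangement has size $O(\kappa^2)$. The number of bars of $N$ starting at $i$ is $\dim\operatorname{coker}(N_{i-1}\to N_i)$. This is at most the number of generators with grade in $B_i$. Hence $|\mathcal T^e|\le m$, which proves 1.

Store a selected cell with each vertex and edge. Then $e$ is found in time $O(\log\kappa)$, by point location or, for vertical $L$, by binary search on slopes. Pushing the template takes time $O(|\mathcal T^e|)$.

By Theorem 1, $|\mathcal T^e|=|\mathcal B(M|_{L'})|$ for every $L'$ belonging to $e$. Such lines come arbitrarily close to $L$. For non-vertical $L$ this holds by the selection rule. For the line $x=c$, take sufficiently steep lines through $(c+\varepsilon,0)$ with $\varepsilon>0$ small. ∎

*Proof of 3.* List the anchors by testing all pairs in $S$, build the arrangement, and choose a line belonging to each cell. This takes time $O(m^2+\kappa^2\log\kappa)$.

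*Step 1: tabulate the ranks.* We use the staircase method of [10, §3], which builds on Morozov's thesis. For $c\in G$, let $\Gamma_c$ be the chain in $G$ that goes up the column of $c$ to $c$, then right to the last column, then up to the top corner.

The module $M|_{\Gamma_c}$ is presented by the given matrix, with each grade $s$ replaced by the least $t\in\Gamma_c$ such that $s\le t$. Compute these $\kappa$ barcodes.

Any $a\le b$ in $G$ both lie on $\Gamma_{(a_x,b_y)}$. The rank $\rho(a,b)$ of $M_a\to M_b$ is the number of bars on that chain containing both points. So all ranks are tabulated in further time $O(m\kappa^2)$.

*Step 2: find the points $p_i\in G$ of each cell.* Sort $S$ once by $s_x$ and once by $s_y$. For a given cell, merge the sorted lists of values $f(s_x)$ and $s_y$, keeping each $s$ at its second occurrence. This sorts $S$ by $h$, and running joins give the $p_i$. The time is $O(m)$ per cell.

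*Step 3: compare neighbours.* Let $e$ and $e'$ share an edge, lying on $\alpha^*$. We claim that at most one of the points $p'_i$ of $e'$ is not among the points $p_j$ of $e$.

Only $\alpha$ changes kind between the two cells. Suppose it is lower for $e'$. Take a line dual to an interior point of the shared edge. It has positive slope and passes through $\alpha$. Shift it slightly upward to get a line $\ell'$ belonging to $e'$.

Each $t\in\ell'$ lies in $C_{e'}$, so it lies in $C_e$ unless $\alpha$ is southeast of $t$. For a small enough shift, all these exceptional $t$ are so close to $\alpha$ that
$$S_t=\{s\in S: s_x<\alpha_x,\ s_y\le\alpha_y\}.$$
By Lemma 2, every $U'_i$ other than this one set is among the $U_j$. If $\alpha$ is upper for $e'$, shift downward instead. The exceptional set is then $\{s\in S: s_x\le\alpha_x,\ s_y<\alpha_y\}$. Taking joins proves the claim.

*Step 4: fill in the templates.* Put $p_0=-\infty$, and let $\rho$ vanish when either argument is infinite. By inclusion–exclusion, the multiplicity of $(p_i,p_j)$ in $\mathcal T^e$ is
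$$\rho(p_i,p_{j-1})-\rho(p_{i-1},p_{j-1})-\rho(p_i,p_j)+\rho(p_{i-1},p_j).\tag{4}$$
This depends only on the two *steps* $(p_{i-1},p_i)$ and $(p_{j-1},p_j)$; compare the path invariance lemma of [11].

By Step 3, applied in both directions, passing to a neighbouring cell deletes at most one point from the chain and inserts at most one. So at most three steps are new, and merging the two chains identifies them in time $O(m)$. Copy the entries of $\mathcal T^e$ whose two steps both survive. Then evaluate (4) on the $O(m)$ pairs involving a new step. This gives $\mathcal T^{e'}$ in time $O(m)$.

Compute one template directly from (4) in time $O(m^2)$. Obtain the others along a spanning tree of the adjacency graph of the cells.

In total we use $\kappa$ barcode computations, each with $O(m^2)$ preparation, and $O(m^2+m\kappa^2)$ further operations. The stored data occupy space $O(m\kappa^2)$, and Gaussian elimination needs $O(m^2)$ more. ∎

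**Bifiltrations as input.** Suppose $M$ is a homology module of a bifiltration of size $m$, as in [1, Theorem 1.4]. The construction of [12], also used in [1], expresses $M$ as the homology of a three-term complex of free modules of total rank $O(m)$. From such a complex, the algorithm of [13] computes a minimal presentation of size $O(m)$ in time $O(m^3)$ and space $O(m^2)$. (The computation of $S$ is likewise delegated to a companion paper in [1].) So all the bounds of Theorem 4, except the one involving $\omega$, hold for this input too.
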